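# Disformal couplings in a ΛCDM background: exact reduction and a redshift threshold for suppressed growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quintessence with arbitrary conformal and disformal coupling functions, whose potential is chosen to reproduce the ΛCDM expansion. A first integral reduces the background to one first-order equation and determines the fate of every trajectory in the three scenarios of Dusoye et al. For coupled dark matter we then prove a lower bound on the small-scale linear growth rate $f\sigma_8$, valid for all coupling functions and also for phantom expansion histories. It shows that an energy transfer which starts late cannot suppress the growth rate. For ΛCDM with $\Omega_{m0}=0.3$, suppression is impossible if the transfer starts after redshift $4.7$, or after redshift $8.7$ when at most 10% of the dark matter is converted. For weak transfer the threshold is determined sharply by a Riccati equation, and it lies between redshifts $13$ and $22$.

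## 1 Introduction

The ΛCDM model describes the expansion of the Universe well, but the expansion alone does not tell us whether dark matter and dark energy interact. In coupled quintessence [1] they do, and the scalar potential can be chosen so that the Hubble rate is exactly that of ΛCDM. Barros et al. [2] showed that such a model can lower the growth of structure, because part of the dark matter is converted into field energy that does not cluster.

Dusoye et al. [3] extended the construction to the disformal metric [4]

$$\tilde g_{ab}=C(\phi)g_{ab}+D(\phi)\,\partial_a\phi\,\partial_b\phi . \tag{1.1}$$

For exponential $C$ and $D$ they found the fixed points and explored the trajectories numerically. They also found that the disformal mass scale sets the redshift at which the interaction becomes effective, as in [5].

Later work turned to observations. The conformal model is tightly constrained by Planck, which led the authors of [6] to suggest interactions that are hidden early and act only at late times. Disformal screening provides such an interaction. Its growth history was computed for exponential couplings in [7,8], and [8] found that strong screening can leave the clustering slightly enhanced. For phantom expansion histories, reconstructions were given in [9], and Sapone and Arratia [10] derived a potential-independent lower bound on the coupling. Their bound leaves the sign of the change in growth undetermined. The reason is that the loss of dark matter competes with a fifth force and a reduced friction [2,9,10]; see also [11].

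In this article we decide that competition for all couplings that act late. The fifth force is bounded below by the rate at which dark matter is lost, and it dominates until the transfer has lasted for a definite number of e-folds. We also replace the numerical study of the trajectories in [3] by a global result for arbitrary $C$ and $D$.

Sections 2 and 3 set up the model and its first integral, and Section 4 treats the trajectories. Section 5 puts the growth equations in a form that does not involve $C$ or $D$. Section 6 proves the lower bound, Section 7 locates the threshold, and Section 8 gives the cosmological consequences.

## 2 Constructing the model

We set $8\pi G=1$ and consider a flat FLRW solution of

$$S=\int d^4x\sqrt{-g}\left[\tfrac12R-\tfrac12(\partial\phi)^2-V(\phi)\right]+S_c[\tilde g]+S_{\rm uncoupled}[g].$$

The functions $C>0$ and $D\ge0$ are smooth on the real line and otherwise arbitrary. We write $N=\ln a$, denote redshift by $Z$, and define

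$$B=D/C,\qquad \gamma=(1-B\dot\phi^2)^{-1/2}.$$

The choice in [3] is $C=e^{2\alpha\phi}$ and $B=M^{-4}e^{2\beta\phi}$.

The coupled fluid has a constant equation of state $\tilde w$ and is conserved in the metric $\tilde g$, so $\tilde\rho\propto(a\sqrt C)^{-3(1+\tilde w)}$. The standard frame relations [3,12] are $\rho_c=C^2\gamma\tilde\rho$ and $P_c=C^2\tilde P/\gamma$. Hence

$$\rho_c=\mathcal A(\phi)\,\gamma\,a^{-3(1+\tilde w)},\qquad P_c=\frac{\tilde w\rho_c}{\gamma^2},\qquad \mathcal A\propto C^{(1-3\tilde w)/2}. \tag{2.1}$$

For dust, the energy per particle is proportional to $\gamma\sqrt C$. Its logarithmic rate of change is $q\dot\phi$, where

$$q=\frac{C_{,\phi}}{2C}+\gamma^2\left(\tfrac12B_{,\phi}\dot\phi^2+B\ddot\phi\right). \tag{2.2}$$

This is the effective conformal coupling $\alpha_{\rm eff}=-Q/\rho_c$ of [3].

## 3 Mimicking the ΛCDM background

The target universe contains a constant $\rho_\Lambda>0$ and a fluid $\rho_u\propto a^{-3(1+w_u)}$. Uncoupled baryons and radiation may be added to both the model and the target. Scenarios I, II and III of [3] are $(\tilde w,w_u)=(0,0)$, $(\frac13,0)$ and $(\frac13,\frac13)$.

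Equating $\dot H$ in the two universes and using (2.1) gives

$$\dot\phi^2+\mathcal A(\phi)\,a^{-3(1+\tilde w)}\left(\gamma+\frac{\tilde w}{\gamma}\right)=(1+w_u)\rho_u . \tag{3.1}$$

Equating $H^2$ gives $V=\rho_\Lambda+\rho_u-\rho_c-\frac12\dot\phi^2$. Conversely, a solution of (3.1) with $\dot\phi\ne0$ defines $V(\phi)$ by this formula, and conservation of the total energy then gives the field equation. The background is therefore governed by the single first-order equation (3.1). Its conformal dust case appears in [6].

In Scenario I we define

$$\mu=\rho_c/\rho_u,\qquad s=\sqrt{1-\mu},$$

and call $s^2$ the dark matter *deficit*. Then $\dot\phi^2=s^2\rho_u$ and $V=\rho_\Lambda+\frac12\dot\phi^2$. Differentiating gives $2\ddot\phi+3H\dot\phi=-q\rho_c$, that is,

$$(2+B\gamma^2\rho_c)\,\ddot\phi+3H\dot\phi=-\rho_c\left(\frac{C_{,\phi}}{2C}+\tfrac12\gamma^2B_{,\phi}\dot\phi^2\right),\qquad \rho_c=\rho_u-\dot\phi^2 . \tag{3.2}$$

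This is the dynamical system of [3], whose variables are

$$x=\frac{\dot\phi}{\sqrt3H},\qquad y^2=\frac{\rho_\Lambda}{3H^2},\qquad z^2=\frac{\rho_c}{3H^2},\qquad \sigma=BH^2 .$$

It conserves $a^3\rho_c/(\gamma\sqrt C)$. For exponential couplings with $\beta\neq0$, the first integral is

$$\frac{z^4\,(1-3\sigma x^2)}{(x^2+z^2)^2\,(\sigma y^2)^{\alpha/\beta}}=\text{constant}.$$

## 4 Scenarios and trajectories

**Theorem 1.** Take any initial state with $\rho_c>0$ and $B\dot\phi^2<1$, and with $\dot\phi\ne0$ in Scenario II.

1. In each scenario the solution exists for all later times and never reaches the singular surface $3\sigma x^2=1$. The field has a limit $\phi_\infty$, with
$$|\phi_\infty-\phi_i|\le\frac{2}{\sqrt{3(1+w_u)}}\,\operatorname{arsinh}\sqrt{\rho_{u,i}/\rho_\Lambda}, \tag{4.1}$$
and $(x,z,\sigma)\to(0,0,B(\phi_\infty)\rho_\Lambda/3)$.
2. In Scenarios I and III the solution extends back to all $a>0$. In Scenario II it ends in the past, on $x=0$, at a positive value of $a$.
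3. In Scenario I, a nonconstant solution comes from a single-valued potential on an open time interval if and only if $\dot\phi$ has no zero there.

*Proof.* Equation (3.1) gives

$$\dot\phi^2\le(1+w_u)\rho_u,\qquad 1\le\gamma\le(1+w_u)\rho_u\,a^{3(1+\tilde w)}/\mathcal A(\phi).$$

On a bounded interval of $N$, the first inequality confines $\phi$ to a compact set. The second then bounds $\gamma$, and (2.1) keeps $\rho_c$ away from zero. In Scenario I the solution thus stays in a compact part of the regular domain of (3.2), and it extends in both directions.

For $\tilde w=\frac13$, $\mathcal A$ is constant. The left side of (3.1) increases strictly with $\dot\phi^2$, from $\frac43\mathcal Aa^{-4}$ to infinity. Wherever $\frac43\mathcal Aa^{-4}<(1+w_u)\rho_u$, it therefore defines $\dot\phi^2$ as a smooth positive function of $(\phi,a)$.

In Scenario III this inequality is independent of $a$, and equality means $\dot\phi\equiv0$. In Scenario II it holds exactly for $a$ above a positive value, at which $\dot\phi\to0$ and below which (3.1) has no solution. This proves the existence statements.

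Integrating $|d\phi/dN|^2\le3(1+w_u)\rho_u/(\rho_\Lambda+\rho_u)$ proves convergence and (4.1). The limit of $(x,z,\sigma)$ follows from $\rho_u\to0$.

For the last statement, if $\dot\phi\ne0$ then $V=\rho_\Lambda+\frac12\dot\phi^2$ is a function of $\phi$. Suppose instead that $\dot\phi=0$ at some time. If $C_{,\phi}=0$ there, the solution of (3.2) is constant by uniqueness. Otherwise $\ddot\phi\neq0$, and nearby values of $\phi$ are visited twice with $\dot\phi\ne0$. A single-valued $V$ would give the same $\dot\phi^2$ at both visits, hence the same $\gamma$ and the same $\mu\propto\gamma\sqrt C$. Then $\dot\phi^2=(1-\mu)\rho_u$ would force the same $\rho_u$, which is impossible. ∎

We make three remarks.

1. If $D>0$, no trajectory with $\rho_\Lambda>0$ tends to the points $A_0$ ($\sigma=0$) or $S_+$ ($\sigma=\infty$) of [3]. Every trajectory ends in the interior of the line joining them. In Scenario II the plane $x=0$ is a past boundary rather than a surface of equilibria.

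2. For $D=0$ and $C=e^{2\alpha\phi}$, equation (3.2) has the closed-form solution $\dot\phi=-\sqrt{\rho_u}\tanh[\alpha(\chi-\chi_0)/2]$, where $d\chi=\sqrt{\rho_u}\,dt$.

3. The turnover of $\alpha_{\rm eff}$ seen numerically in [3] is explicit to first order in $\alpha$. In the matter era put $\zeta=t/t_*$, with $B\rho_u(t_*)=2$. Equation (3.2) becomes $d(\sqrt{1+\zeta^2}\,\dot\phi)/d\zeta=-\alpha t_*/(B\sqrt{1+\zeta^2})$. For a field released at rest at $\zeta\to0$,
$$\frac{\alpha_{\rm eff}}{\alpha}=\frac{\zeta^2}{1+\zeta^2}+\frac{\zeta\operatorname{arsinh}\zeta}{(1+\zeta^2)^{3/2}} .$$
This exceeds one after $\zeta\simeq1.5$ and then returns to one. The turnover redshift scales as $1+Z\propto M^{4/3}$.

## 5 Growth of structure as a dynamical system

From now on the coupled fluid is dark matter and radiation is neglected. The target has matter density $\rho_m=\rho_u+\rho_b$, with constant fractions $f_c=\rho_u/\rho_m$ and $f_b=1-f_c$, and we write $\Omega=\rho_m/3H^2$.

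We allow the target dark energy to have any equation of state $w(a)\le-1$, with $\rho_{\rm DE}>0$. Matching $\dot H$ gives

$$\dot\phi^2=s^2\rho_u+(1+w)\rho_{\rm DE}\le s^2\rho_u , \tag{5.1}$$

with equality for ΛCDM.

### 5.1 The small-scale equations

We use the standard small-scale limit of the linear perturbations [13,14]. A dark matter particle obeys

$$\frac{d}{dt}(\mu a^2\dot{\mathbf x})=-\mu\,(\nabla\Psi+q\nabla\delta\phi),$$

and the fields satisfy $\nabla^2\delta\phi=a^2q\rho_c\delta_c$ and $\nabla^2\Psi=\frac12a^2(\rho_c\delta_c+\rho_b\delta_b)$. Hence

$$\begin{aligned}\ddot\delta_c+(2H+\dot\mu/\mu)\,\dot\delta_c&=\tfrac12(\rho_c\delta_c+\rho_b\delta_b)+q^2\rho_c\delta_c,\\ \ddot\delta_b+2H\dot\delta_b&=\tfrac12(\rho_c\delta_c+\rho_b\delta_b).\end{aligned} \tag{5.2}$$

These equations apply to wavelengths inside the Compton wavelength and the sound horizon of the field, whose sound speed is $(1+B\gamma^2\rho_c)^{-1/2}$. All our statements on growth concern (5.2).

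Since $\dot\mu=q\mu\dot\phi=-2s\dot s$, inequality (5.1) gives

$$\mu^2q^2\rho_u\ge4\dot s^2 , \tag{5.3}$$

with equality for ΛCDM where $s>0$. In particular $s$ is locally Lipschitz, and relations involving its derivative hold almost everywhere. Inequality (5.3) says that a deficit cannot build up without a minimum fifth force.

### 5.2 Dimensionless variables

Let $\Delta$ be the growing mode of the uncoupled target, so that $\ddot\Delta+2H\dot\Delta=\frac12\rho_m\Delta$, and let $f=d\ln\Delta/dN$. Define

$$\ell=\ln(a^2\dot\Delta),\qquad r=\frac{2f^2}{3\Omega},\qquad u_{c,b}=\frac{\delta_{c,b}}{\Delta},\qquad v_{c,b}=\frac{\dot\delta_{c,b}}{\dot\Delta}.$$

We use $\ell$ as time, with a prime for $d/d\ell$. As $\dot\ell^2=\rho_m/(2r)$, equations (5.2) and (5.3) become

$$\begin{aligned}u_c'&=r(v_c-u_c),& (\mu v_c)'&=-\mu v_c+\mu\Gamma+Wu_c,\\ u_b'&=r(v_b-u_b),& v_b'&=-v_b+\Gamma,\end{aligned} \tag{5.4}$$

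where

$$\Gamma=f_c\mu u_c+f_bu_b,\qquad W=2f_c\mu^2q^2\ge\frac4r\,s'^2 .$$

In the variables $(u_c,u_b,\mu v_c,v_b)$ all off-diagonal coefficients are nonnegative. Positive data therefore stay positive.

Redshift-space distortions measure velocities, so our observable is the mass-weighted velocity ratio

$$v=\frac{f_c\mu v_c+f_bv_b}{m},\qquad m=1-f_cs^2 .$$

This is $f\sigma_8$ divided by its value in the target. We also write $\bar u=f_cu_c+f_bu_b$.

For ΛCDM, the system (5.4) depends on $C$ and $D$ only through $s(\ell)$. Moreover, every smooth profile $0<s<1$ on a compact interval is realised by some model. To see this, put $\dot\phi=s\sqrt{\rho_u}$ and choose any $B\geq0$ with $B\dot\phi^2<1$. Then define $\sqrt C\propto\mu/\gamma$ and $V=\rho_\Lambda+\frac12\dot\phi^2$ along the trajectory.

## 6 A lower bound on the growth rate

Fix an interval $[\ell_i,\ell_0]$ on which $s^2\le\varepsilon\le1$, and set

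$$\lambda=(1-\varepsilon)^2,\qquad \eta=1+\varepsilon f_b/f_c .$$

For each $\ell_1$ in the interval, put $\tau=\ell_1-\ell$ and solve

$$\begin{aligned}j_\tau&=\lambda+j-rj(1+j),\\ K_\tau&=\eta+(1-rj)K+\tfrac r4(K-1)^2,\\ L_\tau&=L+\tfrac r4(L-1)^2,\end{aligned} \tag{6.1}$$

with $j=K=L=0$ at $\tau=0$. These functions are nonnegative and do not depend on the couplings.

**Theorem 2.** Suppose that, for every $\ell_1\in[\ell_i,\ell_0]$, $K$ and $L$ remain finite down to $\ell=\ell_i$. Let $\mathcal K$ be the maximum over $\ell_1$ of $(f_cK+f_bL)/(1+j)$ evaluated at $\ell_i$. If $u_c,u_b,v_c,v_b\ge1$ at $\ell_i$, then for any couplings

$$v,\ v_c,\ \bar u,\ u_c\ \ge\ \frac{1-s_i^2}{1-s_i^2+\mathcal Ks_i^2}\qquad\text{on }[\ell_i,\ell_0]. \tag{6.2}$$

In particular, if there is no deficit at $\ell_i$, the growth rate never falls below that of the target on this interval.

*Proof.* Choose any $\theta>\mathcal Ks_i^2/(1-s_i^2)$ and multiply the perturbations by $1+\theta$. It suffices to show that the rescaled quantities stay at least one. Suppose that $\min(v,v_c)$ first reaches one at $\ell_1$.

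*Step 1: linear inequalities.* On $[\ell_i,\ell_1]$ we have $v_c\ge1$ and

$$f_cv_c+f_bv_b=mv+f_cs^2v_c\ge1 .$$

By (5.4), $u_c\ge1$ and $\bar u\ge1$. Next, $\Gamma=\mu\bar u+f_bs^2u_b\ge1-\varepsilon$, which gives $v_b,u_b\ge1-\varepsilon$. Inserting this back into $\Gamma$ yields

$$\Gamma\ge\mu(\bar u-1)+1-\eta f_cs^2 .$$

Put $X=\bar u-1\ge0$, $Y=mv-1$ and $U=\mu v_c-1$. Since $m\mu\ge\mu^2\ge\lambda$, equations (5.4) imply

$$\begin{aligned}X'&\ge r\,(Y-X+f_cs^2),\\ Y'&\ge-Y+\lambda X+f_c\left[\tfrac4rs'^2-(1+\eta)s^2\right],\\ U'&\ge-U+\lambda X+\tfrac4rs'^2-\left[(1+\eta)f_c+f_b\right]s^2 .\end{aligned} \tag{6.3}$$

Let $\hat X,\hat Y,\hat U$ solve (6.3) with equality signs, with initial values

$$\hat X=\theta,\qquad \hat U=\theta-(1+\theta)s_i^2,\qquad \hat Y=\hat U-f_b(L-1)s_i^2 .$$

These do not exceed the initial values of $X,U,Y$. For $Y$ this follows from $Y\ge\theta-(1+\theta)f_cs_i^2$ and $L\ge0$. The off-diagonal coefficients in (6.3) are nonnegative, so $X\ge\hat X$, $Y\ge\hat Y$ and $U\ge\hat U$ up to $\ell_1$.

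*Step 2: completing the squares.* Following Legendre's method in the calculus of variations [15], define

$$F_1=\hat Y+j\hat X-f_c(K-1)s^2,\qquad F_2=\hat U-\hat Y-f_b(L-1)s^2 .$$

Substituting (6.1), with $d/d\ell=-d/d\tau$, gives

$$\begin{aligned}F_1'+(1-rj)F_1&=\frac{4f_c}{r}\left[s'-\tfrac r4(K-1)s\right]^2,\\ F_2'+F_2&=\frac{4f_b}{r}\left[s'-\tfrac r4(L-1)s\right]^2 .\end{aligned} \tag{6.4}$$

At $\ell_i$ we have $F_2=0$ and

$$F_1=(1+j-s_i^2)\,\theta-(f_cK+f_bL)\,s_i^2>0,$$

by the choice of $\theta$. Hence $F_1>0$ and $F_2\ge0$ at $\ell_1$. There $j=K=L=0$, so

$$m(v-1)\ge F_1>0,\qquad \mu(v_c-1)\ge F_1+F_2>0 .$$

This contradicts the definition of $\ell_1$. Thus $v,v_c>1$ throughout, and Step 1 gives $\bar u,u_c\ge1$. Letting $\theta$ decrease to its limit proves (6.2). ∎

The theorem makes no expansion in the coupling strength. It also allows the energy flow to change direction.

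## 7 The threshold

In this section $f_b\le1/6$ and $\Omega\ge0.3$ up to $\ell_0$.

### 7.1 Bounds on the background

The growth equation for $\Delta$ gives

$$\frac{dr}{dN}=\sqrt{6\Omega r}\,(1-r)-r,\qquad \frac{d\ell}{dN}=\sqrt{\frac{3\Omega}{2r}},$$

with $r\to2/3$ as $a\to0$. The right side of the first equation decreases with $r$ for $r\geq1/3$. Sub- and supersolutions with the same early limit therefore bound $r$.

The constant $2/3$ is a supersolution. Put $p=\Omega^{1/7}\in[0.84,1]$. Since $d\ln\Omega/dN=3w(1-\Omega)\le-3(1-\Omega)$, the function $2p/3$ is a subsolution provided that

$$21p^3-14p^4-3p^7-4\ge0 .$$

This polynomial is concave on $[0.84,1]$, positive at $0.84$ and zero at $1$, so the condition holds. Hence

$$\tfrac23\Omega^{1/7}\le r\le\tfrac23,\qquad \tfrac32\Omega^{1/2}\le\frac{d\ell}{dN}\le\tfrac32\Omega^{3/7}. \tag{7.1}$$

The ratio $\nu=1/\Omega-1$ grows at least as fast as $a^3$, so $\nu\le\frac73e^{-2\tau}$. Using $(1+\nu)^{-1/7}\ge1-\nu/7$, we obtain

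$$0\le\tfrac23-r\le\tfrac29e^{-2\tau},\qquad r\ge0.56 . \tag{7.2}$$

### 7.2 How long the bound holds

First, $L_\tau\le(L^2+4L+1)/6$. Thus $L$ is finite for $\tau<\sqrt3\ln(7+4\sqrt3)$, a number greater than $4.56$.

For $\varepsilon=1$ we have $j=0$ and $K_\tau\le[(K+2)^2+4.2]/6$. Thus $K$ is finite for

$$\tau<\frac{6}{\sqrt{4.2}}\arctan\frac{\sqrt{4.2}}2=2.335\ldots$$

For smaller $\varepsilon$, put $I=1/(1+j)$ and $\mathcal R=IK$. Equations (6.1) become

$$\begin{aligned}I_\tau&=r(1-I)-I+(1-\lambda)I^2,\\ \mathcal R_\tau&=I\,[\eta+(1-\lambda)\mathcal R]+\frac{r(\mathcal R-I)^2}{4I}.\end{aligned} \tag{7.3}$$

When $\lambda=1$, write $I=I_E-E$, where $I_E=\frac25+\frac35e^{-5\tau/3}$. Then

$$E_\tau=-\tfrac53E+(\tfrac23-r)(1-I),\qquad E(0)=0 .$$

Using (7.2) and $0\le1-I\le1-e^{-\tau}$ gives

$$0\le E\le\tfrac12e^{-5\tau/3},\qquad \int_0^\infty E\,d\tau\le\tfrac1{45}. \tag{7.4}$$

Lowering $\lambda$ raises $I$, so $\frac25\le I\le1$ for every $\varepsilon$. For $\varepsilon=0.1$, inserting $I^2\le\frac75I-\frac25$ in (7.3) gives $I\le0.422+0.578e^{-1.4\tau}$.

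Expanding the square in (7.3) and using $I\ge\frac25$, we find

$$\mathcal R_\tau\le I\left[\eta+\tfrac16+(1-\lambda)\mathcal R\right]-\tfrac13\mathcal R+\tfrac5{12}\mathcal R^2 .$$

With the upper bounds on $I$, this becomes

$$\mathcal R_\tau\le a_0+\tfrac5{12}(\mathcal R-c)^2+e^{-k\tau}(b_0+b_1\mathcal R).$$

The constants are listed below, together with a number $\xi$ used in the next step.

| $\varepsilon$ | $a_0$ | $c$ | $k$ | $b_0$ | $b_1$ | $\xi$ |
|---|---|---|---|---|---|---|
| $0$ | $0.4$ | $0.4$ | $5/3$ | $0.7$ | $0$ | $0.46$ |
| $0.1$ | $0.464$ | $0.3$ | $1.4$ | $0.687$ | $0.11$ | $0.51$ |

Let $\Theta_\tau=a_0+\frac5{12}\Theta^2$ with $\Theta(0)=\xi-c$. The function $c+\Theta-\xi e^{-k\tau}$ vanishes at $\tau=0$, and it is a supersolution if

$$k\xi\ge b_0+b_1c+\left(b_1-\tfrac56\xi\right)\Theta+\left(\tfrac5{12}\xi-b_1\right)\xi e^{-k\tau}.$$

In both rows the right side decreases with $\tau$, and the inequality holds at $\tau=0$. Therefore $\mathcal R\le c+\Theta$, and $K$ is finite for

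$$\tau<\sqrt{\frac{12}{5a_0}}\;\operatorname{arccot}\!\left[(\xi-c)\sqrt{\frac5{12a_0}}\right].$$

This exceeds $3.69$ for $\varepsilon=0$ and $3.12$ for $\varepsilon=0.1$.

For $\varepsilon=0.1$ and $\tau\le2.85$, the same comparison functions give $\mathcal R<9$ and $L<2$. Hence $\mathcal K<9$ when $\ell_0-\ell_i\le2.85$.

### 7.3 Sharpness for weak transfer

Let $T(\ell_1)$ be the value of $\tau$ at which $K$ diverges when $\varepsilon=0$, and define

$$\ell_*=\sup_{\ell_1\le\ell_0}\,[\ell_1-T(\ell_1)] .$$

**Theorem 3.** For a ΛCDM target, $3.69<\ell_0-\ell_*\le4.35$, and $\ell_*$ is the threshold in the following sense.

1. If $\ell_i>\ell_*$, there is an $\varepsilon>0$ such that (6.2) holds for all couplings with $s^2\le\varepsilon$.
2. If $\ell_i<\ell_*$, there are smooth couplings with arbitrarily small deficit for which the data $u_{c,b}=v_{c,b}=1$ at $\ell_i$ lead to $v<1$ at some $\ell_1\le\ell_0$. The ratio $s_i^2/(1-v)$ can be made arbitrarily small, so no bound of the form (6.2) holds.

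*Proof.* Take $s=h\psi(\ell)$, with $\psi$ smooth and positive and $h$ small, and use the data in statement 2. For ΛCDM, the first two relations in (6.3) are equalities with $\lambda=\eta=1$, up to $O(h^4)$. In this case $I'=(1-rj)I$, so

$$[I(Y+jX)]'=f_c\left[\frac{4I}{r}s'^2-(I+I')s^2\right]+O(h^4).$$

Initially $X=0$ and $Y=-f_cs_i^2$. Integrating by parts gives

$$\begin{aligned}v(\ell_1)-1&=h^2f_c\,\mathcal Q[\psi]+O(h^4),\\ \mathcal Q[\psi]&=\int_{\ell_i}^{\ell_1}I\left(\frac4r\psi'^2+2\psi\psi'-\psi^2\right)d\ell .\end{aligned} \tag{7.5}$$

If $\psi(\ell_i)=0$ and $K$ is finite on $[\ell_i,\ell_1]$, the calculation in (6.4) gives

$$\mathcal Q[\psi]=\int\frac{4I}r\left[\psi'-\tfrac r4(K-1)\psi\right]^2d\ell\ge0 . \tag{7.6}$$

*Location of the threshold.* Take $\psi=\cos\omega\tau$ on $0\le\tau\le T_0=4.35$, with $\omega=\pi/(2T_0)$. First replace $I$ by $I_E$ and $r$ by $2/3$. The integral in (7.5) is then at most

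$$1+\tfrac65\omega^2T_0-\tfrac15T_0-\tfrac{24}{25}\left(1-e^{-5T_0/3}\right)+\frac{\frac65\omega^2\left(\frac85+\frac{18}5\omega^2\right)}{\frac{25}9+4\omega^2}<-0.050 .$$

For this $\psi$ we have $6\psi'^2+2\psi\psi'-\psi^2\ge-1$. By (7.4), restoring $I$ adds at most $1/45$. By (7.2), $4/r-6\le2.4e^{-2\tau}$, and $\psi'^2\le\omega^4\tau^2$. Restoring $r$ therefore adds at most $0.6\,\omega^4<0.011$.

Hence $\mathcal Q<0$, and (7.6) implies $T\le4.35$. Section 7.2 gives the lower bound on $T$, uniformly in $\ell_1$.

*Statement 1.* If $\ell_i>\ell_*$, then $K$ is finite on the compact set $\ell_i\le\ell\le\ell_1\le\ell_0$ for $\varepsilon=0$. By continuous dependence it stays finite for small $\varepsilon$. The function $L$ is finite because $\ell_0-\ell_i<4.56$. Theorem 2 applies.

*Statement 2.* Choose $\ell_1$ for which $K$ diverges inside $(\ell_i,\ell_1)$. We use Jacobi's conjugate-point argument [15]. The solution of $\psi'=\frac r4(K-1)\psi$ satisfies the linear Euler–Lagrange equation of $\mathcal Q$, with the natural boundary condition at $\ell_1$. It has a simple zero where $K$ diverges.

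Extended by zero, this function has $\mathcal Q=0$. It has a corner, so it cannot be a minimiser. Thus $\mathcal Q<0$ for some function that vanishes at $\ell_i$.

Its absolute value can be approximated in $H^1$ by smooth positive profiles. Along these, $\psi(\ell_i)\to0$ while $\mathcal Q$ stays below a negative constant. Section 5.2 realises each profile by a model, and (7.5) completes the proof. ∎

## 8 Cosmological analysis

By (7.1), any target with $w\le-1$ satisfies

$$\ell_0-\ell_i\le\tfrac32\ln\frac{1+Z_i}{1+Z_0}.$$

For ΛCDM with $\Omega_{m0}=0.3$ and $Z_0=0$ we can be more precise. We use $1-\Omega^{3/7}\ge\frac67(1-\Omega^{1/2})$ and

$$\frac32\int(1-\Omega^{1/2})\,dN=\ln\frac{1+\sqrt{1+\nu}}2+\text{constant}.$$

For $Z_i\ge4$, equation (7.1) then gives

$$\tfrac32\ln(1+Z_i)-0.346\le\ell_0-\ell_i\le\tfrac32\ln(1+Z_i)-0.29 .$$

Table 1 collects the resulting ranges.

| Largest deficit | $\ell_0-\ell_i$ | $(1+Z_i)/(1+Z_0)$, any $w\le-1$ | $Z_i$, ΛCDM today |
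|---|---|---|---|
| unrestricted | $\le2.33$ | $\le4.7$ | $\le4.7$ |
| $10\%$ | $\le3.12$ | $\le8.0$ | $\le8.7$ |
| sufficiently small | $\le3.69$ | $\le11.7$ | $\le13.2$ |

*Table 1. Each entry is a sufficient condition for the bound (6.2) to hold for all coupling functions.*

We draw the following consequences.

1. **The onset must be early.** For weak transfer on a ΛCDM background, the threshold $\ell_*$ corresponds to $13<Z_*<22$. The suppression found in [2,7] is consistent with this, since the couplings there act from $Z\simeq10^6$ and $Z=100$ respectively. A coupling confined to low redshift, of the kind suggested in [6], cannot lower $f\sigma_8$.

2. **Imperfect screening is controlled.** If the deficit never exceeds 10%, the choice $Z_i=7$ gives $v\ge1-9s_i^2$ today. The fractional loss in $f\sigma_8$ since $Z=7$ is at most nine times the deficit already present then.

3. **The mass scale limits the suppression.** The metric (1.1) is Lorentzian only if $B\dot\phi^2<1$, so $s^2<1/(B\rho_u)$. If $B\ge M^{-4}$ at $Z=7$, the previous bound gives
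$$1-v<0.018\,M^4/\rho_{u0}.$$
This holds for any conformal function, provided the deficit stays below 10%.

4. **Phantom histories obey the same restriction.** The DESI fits considered in [10] have $w<-1$ above $Z\simeq0.4$ and require a mass loss of 5–7%. Take $Z_0=0.5$, $Z_i=9$ and a deficit below 10%. Then $v\ge1-9s_i^2$ for every model that reproduces such an expansion and obeys (5.2). An appreciable suppression at $Z=0.5$ must therefore originate before $Z=9$.

## 9 Conclusion

Disformally coupled quintessence with a ΛCDM expansion reduces to one first-order equation. This determines the fate of every trajectory for arbitrary coupling functions, and in Scenario I it identifies the trajectories that come from a potential.

The mimicking condition also ties the fifth force to the loss of dark matter. As a result, the growth rate obeys the bound (6.2), which is independent of the couplings and extends to phantom expansion histories. Hiding the interaction until low redshift, whether by a disformal term or by the shape of $C$, removes its ability to suppress $f\sigma_8$.

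Three limitations remain. The growth results are statements about the small-scale linear equations (5.2). They do not prevent a reduction of the lensing potential, which is proportional to $\Gamma$ and falls directly with the dark matter mass. Finally, the threshold is proved sharp only for weak transfer. For unrestricted deficits we have shown that it lies between redshift $4.7$ and $Z_*$, and whether it equals $Z_*$ is open.

## References

[1] L. Amendola, *Coupled quintessence*, arXiv:astro-ph/9908023.

[2] B. J. Barros, L. Amendola, T. Barreiro and N. J. Nunes, *Coupled quintessence with a ΛCDM background: removing the σ₈ tension*, arXiv:1802.09216.

[3] A. Dusoye, Á. de la Cruz-Dombriz, P. Dunsby and N. J. Nunes, *Disformal couplings in a ΛCDM background cosmology*, arXiv:2006.16962.

[4] J. D. Bekenstein, *The relation between physical and gravitational geometry*, arXiv:gr-qc/9211017.

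[5] C. van de Bruck and J. Morrice, *Disformal couplings and the dark sector of the universe*, arXiv:1501.03073.

[6] B. J. Barros, D. Castelão, V. da Fonseca, T. Barreiro, N. J. Nunes and I. Tereno, *Is there evidence for CIDER in the Universe?*, arXiv:2209.04468.

[7] A. Dusoye, Á. de la Cruz-Dombriz, P. Dunsby and N. J. Nunes, *Constraining disformal couplings with Redshift Space Distortion*, arXiv:2112.04736.

[8] M. Barroso Varela and Á. de la Cruz-Dombriz, *A Tale of Two Couplings: Bayesian Selection in the Interacting Dark Sector*, arXiv:2608.03981.

[9] L. La Penna, A. Notari and M. Redi, *Mimicking Phantom Dark Energy with Evolving Dark Matter Mass*, arXiv:2601.05235.

[10] D. Sapone and E. Arratia, *Coupled dark energy and apparent phantom crossing: a potential-independent lower bound*, arXiv:2611.12792.

[11] M. Costa, C. Creque-Sarbinowski, O. Simon and Z. J. Weiner, *Dark forces suppress structure growth*, arXiv:2510.00098.

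[12] T. Koivisto, D. Wills and I. Zavala, *Dark D-brane cosmology*, arXiv:1312.2597.

[13] M. Zumalacárregui, T. S. Koivisto and D. F. Mota, *DBI Galileons in the Einstein frame: local gravity and cosmology*, arXiv:1210.8016.

[14] J. Mifsud and C. van de Bruck, *Probing the imprints of generalized interacting dark energy on the growth of perturbations*, arXiv:1707.07667.

[15] I. M. Gelfand and S. V. Fomin, *Calculus of Variations*, Prentice-Hall (1963), chapter 5.
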